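\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\ddiv}{div}

\title{On equality in the subadditivity of graph gonalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonality sequences are subadditive, and for an algebraic curve a single equality forces the sequence to be linear up to that point. We show that this fails for graphs, which settles a problem left open by Fessler--Jensen--Kelsey--Owen. Every triple $(x,y,x+y)$ with $x+2\leq y\leq 2x$ begins the gonality sequence of a graph. More generally, so does every finite subadditive sequence of integers, once a large multiple of $(1,2,3,\ldots)$ is added to it. The same results hold for metric graphs.
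\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a graph or an algebraic curve $X$, write $\gon_r(X)$ for the least degree of a divisor of rank at least $r$. These numbers increase strictly with $r$ and satisfy
\begin{equation}\label{eq:subadditive}
\gon_{i+j}(X)\leq \gon_i(X)+\gon_j(X).
\end{equation}
We call a finite sequence of positive integers \emph{admissible} if it has these two properties, and \emph{realisable} if it is the beginning of the gonality sequence of a graph. For a curve $C$, equality in \eqref{eq:subadditive} is very restrictive. Lange and Newstead \cite[Section 4]{LN} showed that if $\gon_{i+j}(C)=\gon_i(C)+\gon_j(C)$, then $\gon_r(C)=r\cdot\gon_1(C)$ for every $r\leq i+j$.

The rank of a divisor on a graph was introduced by Baker and Norine \cite{BN}, and the gonality sequences of complete and complete bipartite graphs were found in \cite{CP} and \cite{CDJP}. Aidun--Dean--Morrison--Yu--Yuan \cite{ADMYY} asked which sequences are realisable, and showed that every admissible pair is. Fessler--Jensen--Kelsey--Owen \cite{FJKO} proved that realisable sequences of a given length are closed under addition, and that every admissible triple $(x,y,z)$ with $2x\leq z<x+y$ is realisable. In the range $z\geq 2x$, this leaves the triples $(x,y,x+y)$ with $y<2x$. These are exactly the triples that the result of Lange and Newstead forbids for curves, and their existence for graphs was left open. We are led to the following question.

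\begin{question}\label{q:main}
Let $G$ be a graph with $\gon_3(G)=\gon_1(G)+\gon_2(G)$. Is $\gon_2(G)=2\gon_1(G)$? More generally, does equality in \eqref{eq:subadditive} force $\gon_r(G)=r\cdot\gon_1(G)$ for $r\leq i+j$?
\end{question}

The answer is no, and Figure~\ref{fig:examples} shows a counterexample with five vertices. In fact, all the missing triples with $y\neq x+1$ occur.

\begin{maintheorem}\label{thm:triples}
Let $x$ and $y$ be integers with $x+2\leq y\leq 2x$. Then $(x,y,x+y)$ is realisable.
\end{maintheorem}

Together with the theorem from \cite{FJKO} quoted above, and the triple $(1,2,3)$ of a tree, this gives the following.

\begin{corollary}\label{cor:triples}
Every admissible triple $(x,y,z)$ with $z\geq 2x$ is realisable, with the possible exception of the triples $(x,x+1,2x+1)$ for $x\geq2$.
\end{corollary}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1, dot/.style={circle,fill=black,inner sep=1.4pt}, tie/.style={line width=3pt,gray!70}]
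\begin{scope}
\draw[tie] (0,0)--(0,-1) (2,0)--(2,-1);
\draw (0,-1)--(2,-1);
\draw (0,0)--(2,0)--(1,1.2)--cycle;
\node[dot,label=left:$a$] at (0,0) {};
\node[dot,label=right:$b$] at (2,0) {};
\node[dot] at (1,1.2) {};
\node[dot,label=left:$a'$] at (0,-1) {};
\node[dot,label=right:$b'$] at (2,-1) {};
\end{scope}
\begin{scope}[xshift=5cm]
\draw[tie] (0,0)--(0,-1) (2,0)--(2,-1);
\draw (0,-1)--(2,-1);
\draw (0,0)--(2,0)--(2,1.2)--(0,1.2)--cycle;
\draw (0,0)--(2,1.2) (2,0)--(0,1.2);
\node[dot,label=left:$a$] at (0,0) {};
\node[dot,label=right:$b$] at (2,0) {};
\node[dot] at (0,1.2) {};
\node[dot] at (2,1.2) {};
\node[dot,label=left:$a'$] at (0,-1) {};
\node[dot,label=right:$b'$] at (2,-1) {};
\end{scope}
\end{tikzpicture}
\caption{Graphs whose gonality sequences begin with $3,5,8$ and with $4,6,10$. Each grey band stands for $11$ parallel edges.}
\label{fig:examples}
\end{figure}

We next turn to sequences of arbitrary length. All the inequalities \eqref{eq:subadditive} are equalities along the ray spanned by $(1,2,\ldots,n)$. We show that, in an explicit cone around this ray, graphs obey no other constraint.

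\begin{maintheorem}\label{thm:general}
Let $(x_1,\ldots,x_n)$ be admissible, put $x_0=0$, and suppose that
\[
x_r-x_{r-1}\geq\left(1-\binom{n+2}{2}^{-1}\right)x_1\qquad\text{for all }1\leq r\leq n.
\]
Then $(x_1,\ldots,x_n)$ is realisable. In particular, if $s_1,\ldots,s_n$ are any integers with $s_{i+j}\leq s_i+s_j$ for $i+j\leq n$, then $(s_1+N,s_2+2N,\ldots,s_n+nN)$ is realisable for all sufficiently large $N$.
\end{maintheorem}

Adding a linear term does not change the differences $s_i+s_j-s_{i+j}$. Hence every pattern of equalities in \eqref{eq:subadditive} that occurs for some subadditive sequence of integers also occurs for a graph.

Gonalities may drop when the edges of a graph are subdivided \cite{DSW}, so one might suspect that our examples rely on keeping chips at the vertices. They do not.

\begin{maintheorem}\label{thm:metric}
The graph $G$ in Theorem~\ref{thm:triples} or Theorem~\ref{thm:general} can be chosen so that every equal subdivision of $G$, as well as the metric graph of $G$, has a gonality sequence with the same prescribed beginning. In particular, Question~\ref{q:main} has a negative answer for simple graphs and for metric graphs.
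\end{maintheorem}

We do not decide the exceptional triples in Corollary~\ref{cor:triples}. A graph realising one of them would be \emph{gonality-tight} in the sense of Dropulji\'c and Len \cite{DL}, and their conjecture predicts that there is none. The graphs in this paper all have consecutive gonalities differing by at least $2$ in the prescribed range, which suggests the following.

\begin{question}
Is every admissible sequence whose consecutive terms differ by at least $2$ realisable?
\end{question}

\subsection{Strategy of the proof of the main theorems}

Our construction for Theorem~\ref{thm:triples} resembles that of Dropulji\'c and Len \cite{DL}. They attach complete graphs along bundles of parallel edges, bound the gonalities by restricting divisors to the pieces, and realise the second gonality by a divisor supported on every vertex. Their pieces meet at cut vertices. We attach a piece along \emph{two} bundles instead. A rational function must then drop by the same amount across two different pieces, so the chips on one piece can only travel as far as the chips on the other allow.

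The use of many parallel edges to stop chips from crossing is standard, see \cite{ADMYY, FJKO, GSW}. The resulting inequality between lengths is modelled on the triangle inequality that appears in the study of loops of loops by Lim--Payne--Potashnik \cite{LPP}.

Section~\ref{sec:tied} sets up the restriction to pieces. In Section~\ref{sec:technical}, we bound the drop of a function across a complete graph, and construct graphs whose gonalities are the optimal values of a knapsack problem. The main theorems are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:preliminaries}

Graphs are finite, connected and loopless, and may have parallel edges. We write $\Gamma(G)$ for the metric graph in which each edge of $G$ has length $1$, and $\sigma_\ell(G)$ for the graph obtained by dividing each edge into $\ell$ equal parts.

A \emph{rational function} on $\Gamma(G)$ is a continuous piecewise linear function $f$ with integer slopes. The coefficient of $\ddiv(f)$ at a point is the sum of the outgoing slopes of $f$ there, so chips move from high values of $f$ to low values. Rational functions on $G$ are the integer-valued functions on the vertices, extended linearly along the edges. A divisor $D$ has \emph{rank at least $r$} if, for every effective divisor $E$ of degree $r$, there is a rational function $f$ with $D+\ddiv(f)\geq E$. A sum of divisors of ranks at least $i$ and $j$ therefore has rank at least $i+j$, which proves \eqref{eq:subadditive}.

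We need two results from the literature. First, a divisor on $G$ has the same rank on $G$ and on $\Gamma(G)$ \cite[Theorem 1.3]{HKN}. Since $\Gamma(\sigma_\ell(G))$ is a rescaling of $\Gamma(G)$, it follows that
\begin{equation}\label{eq:sandwich}
\gon_r(\Gamma(G))\leq\gon_r(\sigma_\ell(G))\leq\gon_r(G).
\end{equation}
Throughout, we prove upper bounds on $G$ and lower bounds on $\Gamma(G)$. Second, Cools and Panizzut \cite{CP} computed the gonality sequence of the metric graph of the complete graph $K_k$. For $k\geq 3$, it begins with
\begin{equation}\label{eq:complete}
\gon_1(\Gamma(K_k))=k-1,\qquad \gon_2(\Gamma(K_k))=k,\qquad \gon_3(\Gamma(K_k))=2k-2.
\end{equation}

The following estimate will be used twice.

\begin{lemma}\label{lem:cut}
Let $D$ and $D+\ddiv(f)$ be effective divisors on $\Gamma(G)$, and let $U\subseteq V(G)$. Then
\[
\sum_{uv}\big\lceil f(u)-f(v)\big\rceil\leq\deg(D),
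\]
where the sum runs over the edges $uv$ with $u\in U$ and $v\notin U$.
\end{lemma}

\begin{proof}
Along such an edge, directed from $u$ to $v$, the slopes of $f$ are integers with average $f(v)-f(u)$. We may therefore pick an interior point near which $f$ is linear with slope at most $-\lceil f(u)-f(v)\rceil$. Let $X$ be the closed set consisting of $U$, the edges with both ends in $U$, and the segments from $U$ to the chosen points. The degree of $\ddiv(f)|_X$ is the sum of the slopes of $f$ in the directions leaving $X$, so it is at most $-\sum\lceil f(u)-f(v)\rceil$. It is also at least $-\deg(D)$, because $D+\ddiv(f)$ is effective.
\end{proof}

Finally, let $P$ be a path of length $\ell$ with first vertex $a$ and last vertex $b$, and identify $\Gamma(P)$ with $[0,\ell]$. The \emph{moment} of a divisor $F$ on $\Gamma(P)$ is $\mu(F)=\sum_t F(t)\,t$, and the \emph{drop} of a rational function $f$ along $P$ is $f(a)-f(b)$. Summation by parts gives
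\begin{equation}\label{eq:moment}
\mu(\ddiv(f))=f(a)-f(b).
\end{equation}
Any two divisors of the same degree on $P$ are equivalent, and an effective divisor of degree $d$ has moment between $0$ and $d\ell$.

\section{Tied graphs}\label{sec:tied}

In this section, we describe how divisors of small degree behave on graphs that are assembled from pieces along large bundles of edges.

\begin{definition}
Fix a positive integer $L$ and a finite collection of disjoint graphs, called \emph{pieces}. To \emph{tie} two vertices in different pieces is to join them by $L$ parallel edges. A connected graph obtained by tying some pairs of vertices is called a \emph{tied graph of thickness $L$}.
\end{definition}

For a piece $B$, we write $D|_B$ and $f|_B$ for restrictions to $\Gamma(B)$, and we compute $\ddiv(f|_B)$ on $\Gamma(B)$. If a function on the vertices agrees at the two ends of every tie, then its divisor is the sum of the divisors of its restrictions to the pieces. The next lemma is a converse.

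\begin{lemma}\label{lem:tied}
Let $G$ be a tied graph of thickness $L$. Every effective divisor of degree less than $L$ on $\Gamma(G)$ is equivalent to an effective divisor $D$ with the following properties.
\begin{enumerate}
\item If $D+\ddiv(f)\geq0$, then $f$ agrees at the two ends of every tie.
\item If $D+\ddiv(f)\geq0$, then $D|_B+\ddiv(f|_B)\geq (D+\ddiv(f))|_B$ for every piece $B$.
\item If $D$ has rank at least $r$, then $D|_B$ has rank at least $r$ on $\Gamma(B)$ for every piece $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the effective divisors in the given class, choose $D$ with as few chips as possible in the interiors of the edges of the ties. Two chips in the interior of one edge can be moved apart at equal speed until one of them reaches a vertex, and this does not change the class. So each edge of a tie has at most one chip of $D$ in its interior.

Suppose that $D+\ddiv(f)\geq 0$ and that $f(u)>f(v)$ for two tied vertices $u$ and $v$. Apply Lemma~\ref{lem:cut} to the set of vertices $w$ with $f(w)\geq f(u)$. Every term of the sum is positive, and there are at least $L$ terms. This contradicts $\deg(D)<L$ and proves (1).

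Now follow an edge of a tie from one end $u$ to the other end $v$. The slope of $f$ can decrease only at a chip of $D$, and so by at most $1$ in total. If the initial slope were positive, then all the slopes would be non-negative and we would have $f(v)>f(u)$, contrary to (1). Hence the outgoing slopes of $f$ along the ties are all non-positive. At a point of $\Gamma(B)$, the coefficient of $\ddiv(f)$ is that of $\ddiv(f|_B)$ plus a sum of such slopes, and (2) follows.

For (3), let $E$ be effective of degree $r$ on $\Gamma(B)$. Choose $f$ with $D+\ddiv(f)\geq E$ and apply (2).
\end{proof}

We call a divisor $D$ as in the lemma \emph{normalised}.

\begin{example}\label{ex:linear}
Take $x$ pieces, each a single vertex, and tie them in a row with thickness $L>nx$. For $r\leq n$, placing $r$ chips on each vertex gives a divisor of rank at least $r$. By Lemma~\ref{lem:tied}(3), no divisor of smaller degree on the metric graph has rank at least $r$. So the gonality sequences of both the graph and its metric graph begin with $x,2x,\ldots,nx$.
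\end{example}

\section{Complete graphs and rings of paths}\label{sec:technical}

We now prove the two technical results behind Theorems~\ref{thm:triples} and~\ref{thm:general}.

\subsection{The drop across a complete graph}

\begin{lemma}\label{lem:complete}
Let $a$ and $b$ be vertices of $K_k$, and let $F$ and $F+\ddiv(h)$ be effective divisors on $\Gamma(K_k)$. If $h(a)-h(b)\geq3$, then $\deg(F)\geq 2k-1$.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices $w$ with $h(w)\geq\frac12(h(a)+h(b))$, so that $a\in U$ and $b\notin U$. All the terms in Lemma~\ref{lem:cut} are positive, and the edge $ab$ contributes at least $3$. Let $w$ be any other vertex. If $w\in U$, then $h(w)-h(b)\geq\frac32$, so the edge $wb$ contributes at least $2$. If $w\notin U$, then $h(a)-h(w)>\frac32$, so the edge $aw$ contributes at least $2$. These edges are distinct, and therefore $\deg(F)\geq 3+2(k-2)$.
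\end{proof}

\subsection{Rings of paths}

\begin{definition}\label{def:ring}
Let $m\geq1$, and let $\ell_0,\ldots,\ell_m$ and $w_0,\ldots,w_m$ be positive integers such that
\[
\Delta:=\ell_0-(\ell_1+\cdots+\ell_m)\geq 0.
\]
For $0\leq j\leq m$, take $w_j$ disjoint paths of length $\ell_j$, and call them \emph{layer $j$}. Group the end vertices of these paths as follows.
\begin{enumerate}
\item $V_0$ consists of the first vertices of layers $0$ and $1$.
\item For $0<j<m$, the set $V_j$ consists of the last vertices of layer $j$ and the first vertices of layer $j+1$.
\item $V_m$ consists of the last vertices of layers $m$ and $0$.
\end{enumerate}
The associated \emph{ring of paths} is the tied graph whose pieces are these paths, and in which any two vertices of the same set $V_j$ are tied.
\end{definition}

Thus layers $1,\ldots,m$ are placed in series, and layer $0$ runs alongside them. Define
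\begin{equation}\label{eq:phi}
\varphi(r)=r\sum_{j=0}^m w_j+\min\left\{\sum_{j=0}^m w_jy_j\ \middle|\ y_j\in\mathbb Z_{\geq0},\ \sum_{j=0}^m\ell_jy_j\geq r\Delta\right\}.
\end{equation}

\begin{proposition}\label{prop:ring}
Let $G$ be a ring of paths of thickness $L$, and let $r\geq1$ satisfy $\varphi(r)<L$. Then
\[
\gon_r(G)=\gon_r(\Gamma(G))=\varphi(r).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:sandwich}, it is enough to show that $\gon_r(G)\leq\varphi(r)$ and $\gon_r(\Gamma(G))\geq\varphi(r)$.

\medskip\noindent\textbf{The upper bound.}
Let $y_0,\ldots,y_m$ attain the minimum in \eqref{eq:phi}. On each path of layer $j\geq1$, place $r+y_j$ chips at the first vertex. On each path of layer $0$, place $r$ chips at the first vertex and $y_0$ chips at the last. The resulting divisor $D$ has degree $\varphi(r)$.

Let $E$ be an effective divisor of degree $r$ on $G$. For a path $P$ of layer $j$, put
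\[
\mu_P=\mu(E|_P),\qquad \mu'_P=\ell_j\deg(E|_P)-\mu_P.
\]
Both numbers are non-negative. The moments of the divisors $F\geq E|_P$ of degree $r+y_j$ on $P$ are exactly the integers from $\mu_P$ to $(r+y_j)\ell_j-\mu'_P$. By \eqref{eq:moment}, each such $F$ equals $D|_P+\ddiv(f_P)$ for a function $f_P$ with drop $\mu(F)-\mu(D|_P)$.

Let $\mu_j$ and $\mu'_j$ be the sums of the $\mu_P$ and of the $\mu'_P$ over layer $j$, and consider the intervals of integers
\[
J_0=\big[\mu_0-y_0\ell_0,\ r\ell_0-\mu'_0\big],\qquad J_j=\big[\mu_j,\ (r+y_j)\ell_j-\mu'_j\big]\quad(1\leq j\leq m).
\]
They are non-empty, since $\mu_j+\mu'_j\leq r\ell_j$. By the previous paragraph, for every $\delta\in J_j$ and every path $P$ of layer $j$, there is a function $f_P$ with drop $\delta$ such that $D|_P+\ddiv(f_P)\geq E|_P$.

We claim that $J_0$ meets the interval
\[
J_1+\cdots+J_m=\Big[\sum_{j\geq1}\mu_j,\ \Lambda-\sum_{j\geq1}\mu'_j\Big],\qquad\text{where }\Lambda=\sum_{j\geq1}(r+y_j)\ell_j.
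\]
This amounts to the two inequalities
\[
\mu'_0+\sum_{j\geq1}\mu_j\leq r\ell_0\qquad\text{and}\qquad \mu_0+\sum_{j\geq1}\mu'_j\leq\Lambda+y_0\ell_0.
\]
No path is longer than $\ell_0$, so each chip of $E$ contributes at most $\ell_0$ to either left-hand side. Both are therefore at most $r\ell_0$. Moreover,
\[
\Lambda+y_0\ell_0=r(\ell_0-\Delta)+\sum_{j\geq0}\ell_jy_j\geq r\ell_0,
\]
and the claim follows.

Choose $\delta_j\in J_j$ with $\delta_0=\delta_1+\cdots+\delta_m$, and choose the functions $f_P$ with these drops. After adding constants, they combine to a function $f$ on $G$ that vanishes on $V_0$ and equals $-(\delta_1+\cdots+\delta_j)$ on $V_j$. It agrees at the ends of every tie, so $D+\ddiv(f)\geq E$. Hence $D$ has rank at least $r$.

\medskip\noindent\textbf{The lower bound.}
Let $D$ be a normalised divisor on $\Gamma(G)$ of degree less than $L$ and rank at least $r$. By Lemma~\ref{lem:tied}(3), every path carries at least $r$ chips of $D$. Let $P_j$ be a path of layer $j$ with the fewest chips, and denote their number by $r+y_j$. Then
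\begin{equation}\label{eq:degree}
\deg(D)\geq\sum_{j=0}^m w_j(r+y_j).
\end{equation}

Let $a$ and $b$ be the first and last vertices of $P_0$, and choose $f$ and $f'$ with $D+\ddiv(f)\geq ra$ and $D+\ddiv(f')\geq rb$. By Lemma~\ref{lem:tied}(2), the divisors
\[
F_j=D|_{P_j}+\ddiv(f|_{P_j}),\qquad F'_j=D|_{P_j}+\ddiv(f'|_{P_j})
\]
are effective of degree $r+y_j$, with $F_0\geq ra$ and $F'_0\geq rb$. By \eqref{eq:moment}, the drop of $h=f'-f$ along $P_j$ is $\mu(F'_j)-\mu(F_j)$. This is at least $r\ell_0-y_0\ell_0$ for $j=0$, and at most $(r+y_j)\ell_j$ for $j\geq1$.

By Lemma~\ref{lem:tied}(1), the function $h$ is constant on each $V_j$. Its drop along $P_0$ is therefore the sum of its drops along $P_1,\ldots,P_m$, and we obtain
\[
(r-y_0)\ell_0\leq\sum_{j=1}^m(r+y_j)\ell_j.
\]
This rearranges to $\sum_{j\geq0}\ell_jy_j\geq r\Delta$. Together with \eqref{eq:degree}, it gives $\deg(D)\geq\varphi(r)$. Since $\varphi(r)<L$, we conclude that $\gon_r(\Gamma(G))\geq\varphi(r)$.
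\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:triples}}

The case $y=2x$ is Example~\ref{ex:linear}, so assume that $x+2\leq y<2x$. Set
\[
k=2x-y+2\geq3,\qquad t=y-x-2\geq0,
\]
so that
\[
x=k+t,\qquad y=k+2t+2,\qquad x+y=2k+3t+2.
\]
Let $G$ be the following tied graph of thickness $L>x+y$. Its pieces are a complete graph $K=K_k$, a single edge $e=a'b'$, and $t$ single vertices $z_1,\ldots,z_t$. Choose distinct vertices $a,b,c$ of $K$. Tie $a$ to $a'$, tie $b$ to $b'$, and tie $c$ to each $z_i$. Figure~\ref{fig:examples} shows the cases $k=3$ and $k=4$ with $t=0$.

\medskip\noindent\textbf{Upper bounds.}
Write $H$ for the sum of the vertices of $K$, and put $Z=z_1+\cdots+z_t$. The divisor
\[
D_1=H-a+b'+Z
\]
has degree $x$ and contains every vertex except $a$ and $a'$. Firing the complement of $\{a,a'\}$ turns it into $(k-1)a+a'+Z$, so it has rank at least $1$.

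The divisor
\[
D_2=H+a'+b'+2Z
\]
has degree $y$. It contains every effective divisor of degree $2$, apart from the divisors $2v$ with $v$ a vertex of $K$ or $e$. Given such a vertex, let $U$ consist of $v$ and the vertices tied to it. Each vertex outside $U$ has a chip and is joined to $U$ by at most one edge, and $v$ has a neighbour outside $U$. Firing the complement of $U$ therefore gives an effective divisor containing $2v$, so $D_2$ has rank at least $2$.

Finally, $D_1+D_2$ has degree $x+y$ and rank at least $3$.

\medskip\noindent\textbf{Lower bounds.}
Let $D$ be a normalised divisor on $\Gamma(G)$ of degree less than $L$ and rank at least $r$. By Lemma~\ref{lem:tied}(3), it has at least $\gon_r(\Gamma(K))$ chips on $K$, at least $r$ chips on $e$, and at least $r$ chips on each $z_i$. By \eqref{eq:complete}, its degree is at least $x$ if $r=1$, at least $y$ if $r=2$, and at least
\[
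(2k-2)+3+3t=x+y-1
\]
if $r=3$.

It remains to exclude equality in the last case. If it holds, then $D$ has exactly $2k-2$ chips on $K$ and exactly $3$ chips on $e$. Choose $f$ and $f'$ with $D+\ddiv(f)\geq3a'$ and $D+\ddiv(f')\geq3b'$, and put $h=f'-f$. By Lemma~\ref{lem:tied}(2) and a comparison of degrees,
\[
D|_e+\ddiv(f|_e)=3a',\qquad D|_e+\ddiv(f'|_e)=3b'.
\]
So $h(a')-h(b')=3$ by \eqref{eq:moment}, and $h(a)-h(b)=3$ by Lemma~\ref{lem:tied}(1). On the other hand, Lemma~\ref{lem:tied}(2) shows that $F=D|_K+\ddiv(f|_K)$ and $F+\ddiv(h|_K)$ are effective divisors of degree $2k-2$ on $\Gamma(K)$. This contradicts Lemma~\ref{lem:complete}.

By \eqref{eq:sandwich}, the gonality sequences of both $G$ and $\Gamma(G)$ begin with $x,y,x+y$. \qed

\subsection{Proof of Theorem~\ref{thm:general}}

Let $N$ be the smallest of the differences $x_r-x_{r-1}$, and put $s_r=x_r-Nr$. The sequence $s_1,\ldots,s_n$ is non-negative, non-decreasing and subadditive. If $s_1=0$, then every $s_r$ vanishes and Example~\ref{ex:linear} applies. So assume that $s_1>0$.

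The hypothesis says that $\binom{n+2}{2}N\geq\big(\binom{n+2}{2}-1\big)(N+s_1)$, which is equivalent to $N\geq\frac{n(n+3)}{2}s_1$. Since $s_j\leq js_1$, it follows that
\[
w_0:=N-\sum_{j=1}^ns_j\geq ns_1\geq s_n.
\]
Let $G$ be the ring of paths of thickness $L>x_n$ with $m=n$, with this value of $w_0$, and with
\[
\ell_0=1+\binom{n+1}{2},\qquad \ell_j=j,\qquad w_j=s_j\qquad(1\leq j\leq n).
\]
Then $\Delta=1$ and $w_0+\cdots+w_n=N$.

We claim that the minimum in \eqref{eq:phi} equals $s_r$ for every $r\leq n$. This value is attained by taking $y_r=1$ and all other $y_j$ equal to $0$. Conversely, suppose that $\sum_j\ell_jy_j\geq r$. If $y_0\geq1$, then $\sum_j w_jy_j\geq w_0\geq s_r$. If $y_0=0$, consider the list in which each $j\geq1$ appears $y_j$ times. Its sum is at least $r$. By lowering or deleting entries, we obtain positive integers $j_1,\ldots,j_p$ whose sum is exactly $r$. Monotonicity and subadditivity now give
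\[
\sum_{j=1}^n s_jy_j\geq s_{j_1}+\cdots+s_{j_p}\geq s_r,
\]
which proves the claim.

Hence $\varphi(r)=Nr+s_r=x_r<L$ for $r\leq n$. By Proposition~\ref{prop:ring}, the gonality sequences of both $G$ and $\Gamma(G)$ begin with $x_1,\ldots,x_n$.

For the last assertion, let $s_1,\ldots,s_n$ be any subadditive sequence of integers. When $N$ is large, the sequence $x_r=s_r+Nr$ is admissible, and each ratio $(x_r-x_{r-1})/x_1$ tends to $1$ as $N$ grows. The first part therefore applies. \qed

\subsection{Proof of Theorem~\ref{thm:metric}}

In each of the constructions above, we showed that $G$ and $\Gamma(G)$ both have the prescribed gonalities. By \eqref{eq:sandwich}, so does every $\sigma_\ell(G)$. The graph $\sigma_2(G)$ is simple, which gives the last statement. \qed

\medskip

We close with a family showing that the failure of linearity is already abundant among graphs of gonality $3$. Divisors of degree $2r+1$ and rank $r$ that behave unlike those on curves were found earlier by Coppens \cite{Cop}.

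\begin{example}
Let $0<p<q$ and $n\geq1$ be integers. Take a path of length $q$ and a path of length $q-p$, and tie their first vertices together and their last vertices together, with thickness $L>3n$. This is a ring of paths with $m=1$, $w_0=w_1=1$ and $\Delta=p$. The least value of $y_0+y_1$ subject to $qy_0+(q-p)y_1\geq rp$ is $\lceil rp/q\rceil$, so Proposition~\ref{prop:ring} gives
\[
\gon_r(G)=\gon_r(\Gamma(G))=2r+\left\lceil\frac{rp}{q}\right\rceil\qquad\text{for all }r\leq n.
\]
In particular, $\gon_{q+r}(G)=\gon_q(G)+\gon_r(G)$ whenever $q+r\leq n$, although $\gon_q(G)=2q+p$ is smaller than $q\cdot\gon_1(G)=3q$.
\end{example}

\begin{thebibliography}{ADMYY}

\bibitem[ADMYY]{ADMYY} I. Aidun, F. Dean, R. Morrison, T. Yu and J. Yuan, \emph{Gonality sequences of graphs}, SIAM J. Discrete Math. 35 (2021).

\bibitem[BN]{BN} M. Baker and S. Norine, \emph{Riemann--Roch and Abel--Jacobi theory on a finite graph}, Adv. Math. 215 (2007).

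\bibitem[CDJP]{CDJP} F. Cools, M. D'Adderio, D. Jensen and M. Panizzut, \emph{Brill--Noether theory of curves on $\mathbb P^1\times\mathbb P^1$: tropical and classical approaches}, Algebr. Comb. 2 (2019).

\bibitem[CP]{CP} F. Cools and M. Panizzut, \emph{The gonality sequence of complete graphs}, Electron. J. Combin. 24 (2017).

\bibitem[Cop]{Cop} M. Coppens, \emph{Free divisors on metric graphs}, arXiv:1410.3114.

\bibitem[DL]{DL} \v S. Dropulji\'c and Y. Len, \emph{On gonality-tight graphs}, arXiv preprint, November 2025.

\bibitem[DSW]{DSW} J. van Dobben de Bruyn, H. Smit and M. van der Wegen, \emph{Discrete and metric divisorial gonality can be different}, J. Combin. Theory Ser. A 189 (2022).

\bibitem[FJKO]{FJKO} A. Fessler, D. Jensen, E. Kelsey and N. Owen, \emph{On the semigroup of graph gonality sequences}, Australas. J. Combin. 88 (2024).

\bibitem[GSW]{GSW} D. Gijswijt, H. Smit and M. van der Wegen, \emph{Computing graph gonality is hard}, Discrete Appl. Math. 287 (2020).

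\bibitem[HKN]{HKN} J. Hladk\'y, D. Kr\'al' and S. Norine, \emph{Rank of divisors on tropical curves}, J. Combin. Theory Ser. A 120 (2013).

\bibitem[LN]{LN} H. Lange and P. E. Newstead, \emph{Clifford indices for vector bundles on curves}, in: Affine Flag Manifolds and Principal Bundles, Birkh\"auser, 2010.

\bibitem[LPP]{LPP} C. M. Lim, S. Payne and N. Potashnik, \emph{A note on Brill--Noether theory and rank-determining sets for metric graphs}, Int. Math. Res. Not. (2012).

\end{thebibliography}

\end{document}
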